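# Bootstrapping the gap with sum rules: exponential convergence in the thermodynamic limit

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study a version of the spectral bootstrap for quantum spin systems whose rigorous upper bounds on the gap converge exponentially fast. It imposes the gap inequality on descendant operators, together with commutator sum rules in momentum space. Each level is an ordinary semidefinite program. For every translation-invariant finite-range Hamiltonian, the bounds decrease to the largest gap of a translation-invariant vacuum. In any dimension, the error at level $L$ is at most $Ce^{-cL}$ if the vacua with this gap are short-range entangled and their lowest excitation is a particle. These hypotheses hold for every chain whose translation-invariant ground state is unique and gapped. An example is the paramagnetic transverse field Ising model (TFIM), for which we prove that the existing real-space hierarchies have error at least $c/L^2$. We also obtain convergence rates for the TFIM at the critical point and in the ordered phase.

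## 1 Introduction

The spectral gap controls much of the long-distance physics of a lattice model, but it is hard to extract from the Hamiltonian with a guaranteed error. Bootstrap methods approach the problem by exclusion. They list constraints that the infinite system must satisfy and use semidefinite programming to rule out hypotheses about it. This gives certified bounds on ground state energies and local observables [2, 3, 4]. For frustration-free models it also gives lower bounds on the gap [6].

Nancarrow and Xin [1] introduced the spectral bootstrap, which bounds the gap of an infinite lattice from above, and applied it to the TFIM. They left open whether the bounds can be made to reach the thermodynamic limit. They also asked for safe assumptions that exclude the finite-volume solutions of their equations. Xu et al. [5] have since built a two-parameter hierarchy, based on state polynomials, which converges to the bulk gap. They also proved that no computable rate of convergence holds for all Hamiltonians at once. This leaves the question of how fast a bootstrap can converge for a given gapped model.

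In this work we show that it can converge exponentially. There are two obstacles.

The first is kinematic. A real-space bootstrap on a window of size $L$ resolves momenta only up to $1/L$, so it misses the bottom of a dispersive band by order $1/L^2$. We remove this error with sum rules. The odd energy moments of the spectral function at fixed momentum are sums of commutators, so they are determined exactly by finitely many local expectation values.

The second is that a solution of the truncated constraints need not come from an infinite-volume state. It may also mix several vacua, or contain domain walls, which are known to weaken ground state bounds [19]. We show that the gap hypothesis itself forces every solution to have a component that is exponentially close to a true vacuum. This is the main step of the proof. It does not require the ground state to be unique, stable or frustration-free.

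Several ingredients have earlier sources. Bounding an excitation energy by a ratio of third and first moments is classical [7]. Commutator constraints, and the fact that they involve finitely many moments in infinite volume, have recently been used to bound hadron masses [8]. Haegeman et al. [9] proved that local operators acting on the *exact* ground state approximate an isolated band exponentially well, and our last step follows their idea. The Gaussian filters come from the proofs of exponential clustering [10, 11]. Our contribution is the convergence theorem for the bootstrap, where the ground state is unknown. Table 1 compares the methods.

| Method | Convergence to the gap | Error for the TFIM at $h>1$, window of size $O(L)$ |
|---|---|---|
| Spectral bootstrap [1] | left open | at least $c/L^2$ (Proposition 4) |
| State polynomial hierarchy [5] | yes | at least $c/L^2$ (Proposition 4) |
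| Sum rule bootstrap | yes (Theorem 1) | at most $Ce^{-cL}$ (Corollary 3) |

*Table 1: Three bootstrap bounds on the gap.*

Section 1.1 states the setup and the main results. Section 2 uses a twisted ring as a warm-up, and then proves that the new bounds are valid and converge. Section 3 proves the exponential rate. Section 4 treats the TFIM at all couplings. Appendix A verifies the particle hypothesis for chains with a unique ground state.

### 1.1 Summary of setup

Each site of $\mathbb Z^d$ carries a finite-dimensional spin. We write $|x|$ for the maximum norm, $\mathcal A_L$ for the operators supported in $\Lambda_L=[-L,L]^d$, and $\tau_x$ for translations. The Hamiltonian is $H=\sum_x\tau_x(\Phi)$, where the support of $\Phi$ has diameter at most $\rho$. We set $\delta A=[H,A]$ and $\sigma_t=e^{it\delta}$.

A *vacuum* is a translation-invariant state $\omega$ such that, for some $\gamma>0$ and all local $A$,

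$$\omega(A^\dagger\delta A)\ge\gamma\big(\omega(A^\dagger A)-|\omega(A)|^2\big).\tag{1.1}$$

Its gap $\Delta(\omega)$ is the largest such $\gamma$. In the GNS representation, the Hamiltonian $H_\omega$ then has a single zero mode $\Omega$, and the rest of its spectrum starts at $\Delta(\omega)$. Translations act by unitaries $U_x$.

Our target is $\Delta_*=\sup_\omega\Delta(\omega)$, with $\Delta_*=0$ if there is no vacuum. This is the bulk gap of [5], restricted to translation-invariant states as in [1].

Borrowing a term from [1], we call $\delta A$ and $A-\tau_xA$ *descendants*. Let $\mathcal D_L$ be the span of the $\delta A$ with $A\in\mathcal A_{L-\rho}$, and of the $A-\tau_xA$ with $A,\tau_xA\in\mathcal A_L$. For a state $\varphi$, define the moments

$$m_j^\varphi(A,k)=\sum_xe^{ik\cdot x}\,\varphi\big([A^\dagger,\tau_x\delta^jA]\big),\qquad j=1,3.\tag{1.2}$$

For $A\in\mathcal A_L$ the sum is finite and involves only $\mathcal A_{3L+6\rho}$. The bootstrap problem at level $L$ is:

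$$\boxed{\begin{aligned}
&\text{If no state }\varphi\text{ on }\mathcal A_{3L+6\rho}\text{ satisfies}\\
&\text{(I)}\quad\varphi(D)=0\quad\text{for }D\in\mathcal D_{3L+6\rho},\\
&\text{(II)}\quad\varphi(D^\dagger\delta D)\ge\gamma\,\varphi(D^\dagger D)\quad\text{for }D\in\mathcal D_L,\\
&\text{(III)}\quad m_3^\varphi(A,k)\ge\gamma^2m_1^\varphi(A,k)\ge0\quad\text{for }A\in\mathcal A_L,\ k\in2^{1-L}\pi\mathbb Z^d,\\
&\text{then all vacua with gap at least }\gamma\text{ are ruled out.}
\end{aligned}}$$

For fixed $\gamma$, conditions (II) and (III) say that finitely many matrices, linear in $\varphi$, are positive semidefinite. The constraints become stronger as $\gamma$ or $L$ increases. Let $\gamma_L$ be the supremum of the feasible $\gamma\ge0$.

**Theorem 1.** *For every $H$, the sequence $\gamma_L$ decreases to $\Delta_*$.*

To state the rate, we need the dynamical structure factor $\mu_{A,k}$ of a local operator $A$ in a vacuum $\omega$:

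$$\int e^{itE}\,d\mu_{A,k}(E)=\sum_xe^{ik\cdot x}\big(\omega(A^\dagger\tau_x\sigma_tA)-|\omega(A)|^2\big).\tag{1.3}$$

The sum converges absolutely, and uniformly for bounded $t$, by exponential clustering and the Lieb–Robinson bound [10, 11]. Its Fejér means are the Fourier transforms of the energy distributions of the vectors $|\Lambda|^{-1/2}\sum_{x\in\Lambda}e^{ik\cdot x}U_x(A-\omega(A))\Omega$. By Lévy's continuity theorem, these distributions converge weakly to a finite positive measure $\mu_{A,k}$ on $[\Delta(\omega),\infty)$, which is weakly continuous in $k$.

We consider two properties of a vacuum.

**(a) Short-range entanglement.** We have $\omega=\omega_0\circ\alpha^{-1}$, where $\omega_0$ is a pure product state and $\alpha$ is an automorphism with exponential tails. This means that for $A$ supported in a box $S$, the operators $\alpha^{\pm1}(A)$ lie within $C|S|\|A\|e^{-cu}$ of operators supported within distance $u$ of $S$.

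**(b) A particle at the gap.** For some local $A$ and some $k$, the energy $\Delta(\omega)$ is an isolated point of the support of $\mu_{A,k}$.

**Theorem 2.** *In any dimension, suppose that $\Delta_*>0$ and that every vacuum with gap $\Delta_*$ satisfies (a) and (b). Then there are $C,c>0$, depending on $H$, such that for all large $L$*

$$\Delta_*\le\gamma_L\le\Delta_*+Ce^{-cL}.$$

In one dimension (a) is automatic. De Roeck, Fraas and Carvalho [12, Theorem 2.1] proved that any state of a finite-range chain satisfying (1.1) is obtained from a pure product state by a finite-time evolution under an exponentially decaying interaction. The Lieb–Robinson bound then gives the tails in (a). Appendix A proves (b) when the translation-invariant ground state is unique. We therefore obtain a statement with no further hypotheses.

**Corollary 3.** *Suppose that a chain has exactly one translation-invariant ground state, and that this state is a vacuum with gap $\Delta$. Then $\Delta\le\gamma_L\le\Delta+Ce^{-cL}$ for all large $L$.*

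For a chain the level-$L$ program has size $e^{O(L)}$. So a certified upper bound within $\epsilon$ of the gap comes from programs of size polynomial in $1/\epsilon$.

## 2 Twisted ring warm-up

The TFIM is

$$H=-\sum_i\sigma_i^z\sigma_{i+1}^z+h\sum_i\sigma_i^x,\qquad h>0.\tag{2.1}$$

It is solved by free fermions with dispersion $\varepsilon(p)=2\sqrt{1+h^2-2h\cos p}$. For $h>1$ the infinite chain has a single ground state, with gap $\varepsilon(0)=2(h-1)$. For $h<1$ there are two ordered vacua, with gap $2\varepsilon(0)=4(1-h)$ [14, 15].

### 2.1 Real-space bootstrap revisited

**Proposition 4.** *Let $h>1$. Consider the crossing equations of [1], the hierarchy of [5], or constraints (I) and (II). Suppose that all operators in the constraints, including products and commutators with $H$, lie in a window of $N$ consecutive sites. For large $N$, none of these methods can rule out the gap*

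$$\Delta_N=2(h-1)+\frac{\pi^2h}{(h-1)N^2}+O(N^{-4}).$$

*Proof.* Close the window into a ring with one reversed bond:

$$H_N=-\sum_{i=1}^{N-1}\sigma_i^z\sigma_{i+1}^z+\sigma_N^z\sigma_1^z+h\sum_{i=1}^N\sigma_i^x.$$

Let $T$ be the cyclic shift followed by $\sigma_1^x$. It commutes with $H_N$. For operators that stay inside the window, $TAT^{-1}=\tau_1A$ and $[H_N,A]=\delta A$. The ring also has spin-flip, reflection and time-reversal symmetry.

After the Jordan–Wigner transformation, states with even fermion number have momenta $p=2\pi j/N$. States with odd fermion number have $p=(2j+1)\pi/N$. For $h>1$ the quasiparticle vacua of both momentum grids are even, with energies $-\frac12\sum_p\varepsilon(p)$. These two energies differ by $O(e^{-cN})$, because $\varepsilon$ is periodic and analytic in a strip. Hence $H_N$ has a nondegenerate ground state, and its gap is $\Delta_N=\varepsilon(\pi/N)+O(e^{-cN})$. Expanding $\varepsilon$ gives the stated formula.

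This ground state is invariant under the symmetries. It satisfies (1.1) with $\gamma=\Delta_N$ for operators in the interior of the window, so it is feasible for [5] and for (I) and (II). The joint eigenstates of $H_N$ and $T$ solve the crossing equations of [1], with all excitation energies at least $\Delta_N$. ∎

The twisted ring has no one-particle state at zero momentum, and a real-space window cannot detect this. Constraint (III) is imposed at momenta that need not exist on the ring. It is a safe assumption of the kind requested in [1].

### 2.2 Sum rule bootstrap: validity and convergence

Let $\omega$ be a translation-invariant ground state and $Q$ an odd real polynomial. Since $(Q(\delta)A)^\dagger=-Q(\delta)A^\dagger$,

$$\omega\big([A^\dagger,\tau_xQ(\delta)A]\big)=\langle A\Omega,U_xQ(H_\omega)A\Omega\rangle+\langle A^\dagger\Omega,U_{-x}Q(H_\omega)A^\dagger\Omega\rangle.\tag{2.2}$$

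If $\omega$ has gap at least $\gamma\ge0$, then $Q(H_\omega)\ge0$ for $Q(E)=E$ and for $Q(E)=E^3-\gamma^2E$. In both cases (2.2) is a finitely supported, positive definite function of $x$. Its Fourier transform is therefore nonnegative, which is (III). Constraint (I) is invariance, and (II) follows from (1.1) because $\omega(D)=0$. Thus $\gamma_L\ge\Delta_*$.

For the converse, let $F_\gamma$ be the set of states on the infinite lattice that satisfy (I) and (II) at every level. It is convex and weak-\* compact.

**Lemma 5.** *For $\gamma>0$, every extreme point of $F_\gamma$ is a vacuum with gap at least $\gamma$.*

*Proof.* A state $\varphi\in F_\gamma$ is invariant under $\tau_x$ and $\sigma_t$, so its GNS space carries commuting $U_x$ and $H_\varphi$. Smear a descendant $D$ in time with a Schwartz function. By the Lieb–Robinson bound, the result is a limit of descendants in the graph norm of $\delta$, so it still obeys (II). Hence the energy distribution of $D\Omega$ is supported in $[\gamma,\infty)$. Applying this to the two kinds of descendants gives

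$$\operatorname{spec}H_\varphi\subset\{0\}\cup[\gamma,\infty),\qquad U_x=1\ \text{ on }\ker H_\varphi.\tag{2.3}$$

Conversely, any invariant state satisfying (2.3) lies in $F_\gamma$.

Suppose that $\varphi=\frac12(\varphi_1+\varphi_2)$ with $\varphi_1,\varphi_2$ translation invariant. Each $\varphi_i$ is represented by a vector $S_i\Omega$, where $S_i$ commutes with all observables and with $U_x$. In a ground state, $e^{itH_\varphi}$ belongs to the von Neumann algebra of observables [13, Proposition 5.3.19], so $S_i$ also commutes with it. The GNS representation of $\varphi_i$ is then a subrepresentation which inherits (2.3), and $\varphi_i\in F_\gamma$.

An extreme point of $F_\gamma$ is therefore ergodic. Its only translation-invariant vectors are multiples of $\Omega$ [13, Theorem 4.3.17]. By (2.3) it is a vacuum with gap at least $\gamma$. ∎

*Proof of Theorem 1.* If $0<\gamma<\lim\gamma_L$, a weak-\* limit of feasible states lies in $F_\gamma$. Then $F_\gamma$ has an extreme point, so $\Delta_*\ge\gamma$. ∎

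## 3 Exponential convergence on the infinite lattice

We now prove Theorem 2. We first show that the truncated gap inequality implies clustering. We then construct a projection that selects one vacuum, and insert it into the sum rule.

### 3.1 Setup at a finite scale

Write $\Delta=\Delta_*$. Let $\varphi$ satisfy (I) and (II) at level $L$ with $\gamma=\Delta$, and extend it arbitrarily to a state on the whole lattice.

We work at a large scale $r\le L/M$. The constant $M$ is chosen so that all truncated operators below lie in $\mathcal A_L$. Constants $C,c>0$ may change from line to line, but never depend on $r$, $L$ or $\varphi$. We use the following notation:

- An operator is *$r$-local* if it is supported in $\Lambda_{Cr}$ and has norm at most $Cr^C$.
- $a\approx b$ means $|a-b|\le Ce^{-cr}$.
- $X\sim Y$ means $\|X-Y\|_\varphi\approx0$, where $\|X\|_\varphi^2=\varphi(X^\dagger X)$.

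The relation $\sim$ is preserved under left multiplication by $r$-local operators.

Define the Gaussian filter

$$G_E^sX=e^{-s(\delta-E)^2}X=\int g_s(t)e^{-iEt}\sigma_t(X)\,dt,\qquad g_s(t)=\frac{e^{-t^2/4s}}{\sqrt{4\pi s}},$$

and put $G_E=G_E^r$. It is a contraction, it commutes with $\delta$ and $\tau_x$, and $(G_EX)^\dagger=G_{-E}X^\dagger$.

Let $X$ be $r$-local with support $S$, and let $\mathbb E_u$ be the normalized partial trace onto the $u$-neighbourhood of $S$. The Lieb–Robinson bound reads $\|\sigma_tX-\mathbb E_u\sigma_tX\|\le C|S|\|X\|e^{v|t|-u}$. Split the time integral at $|t|=u/2v$. For any fixed $\epsilon>0$ this gives, uniformly in $E$,

$$\|G_E^sX-\mathbb E_uG_E^sX\|\le Cr^Ce^{-cu},\qquad s\le r,\quad u\ge\epsilon r.\tag{3.1}$$

Now telescope in $u$ and use $\|\delta Y\|\le C|\operatorname{supp}Y|\|Y\|$. It follows that truncation at distance $\epsilon r$ changes $G_E^sX$, and any fixed number of its $\delta$-derivatives, by $O(e^{-cr})$ in norm. By (a), the same holds for $\alpha(X)$. We pass freely between such operators and their truncations.

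**Lemma 6.** *Let $X$ be $r$-local.*

1. *If $D=\delta X$, or $D=X-\tau_xX$ with $|x|\le Cr$, then $\|G_ED\|_\varphi\le C(1+|E|)e^{-cr}$ for all $E\le0$.*
2. *If $W$ is $r$-local and supported at distance at least $r/10$ from $X$, then $\varphi(W\delta X)\approx0$.*

*Proof.* Put $D_s=G_E^sD$ and $f(s)=\|D_s\|_\varphi^2$ for $0\le s\le r$. Truncating $G_E^sX$ replaces $D_s$ by an element of $\mathcal D_L$. So (I) and (II) give, up to errors $O(e^{-cr})$,

$$\operatorname{Re}\varphi(D_s^\dagger\delta D_s)\ge\Delta f(s),\qquad\varphi(D_s^\dagger\delta^2D_s)=\|\delta D_s\|_\varphi^2\ge\Delta^2f(s).$$

The last inequality follows from the first by Cauchy–Schwarz. Since $E\le0$,

$$f'(s)=-2\operatorname{Re}\varphi\big(D_s^\dagger(\delta-E)^2D_s\big)\le-2\Delta^2f(s)+C(1+|E|)e^{-cr}.$$

Integrating up to $s=r$ proves part 1.

For part 2, let $D=\delta X$ and $F(E)=\varphi(WG_ED)$. For $E\le0$ we have $|F(E)|\le\|W\|\|G_ED\|_\varphi$. For $E\ge0$ we first commute $W$ past the truncation of $G_ED$, which gives $|F(E)|\le\|W\|\|G_{-E}D^\dagger\|_\varphi+Ce^{-cr}$. Since $D^\dagger=-\delta X^\dagger$, part 1 yields $|F(E)|\le C(1+|E|)e^{-cr}$ for all $E$.

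The function $F$ is the Fourier transform of $g_r(t)\varphi(W\sigma_tD)$. Two integrations by parts give $|F(E)|\le Cr^C/E^2$. Use the first bound for $|E|\le e^{cr/3}$ and the second elsewhere. Then

$$g_r(0)\,\varphi(WD)=\frac1{2\pi}\int F(E)\,dE\approx0.\qquad∎$$

### 3.2 Reduction to a single vacuum

Let $\mathcal V$ be the set of vacua with gap $\Delta$. It is weak-\* compact, since (1.1) is a closed condition. Fix $\omega\in\mathcal V$. Let $|0\rangle$ denote the product state in (a), and define the projections

$$n_x=\alpha\big(1-|0\rangle\langle0|_x\big),\qquad P_r=\prod_{x\in\Lambda_r}(1-n_x).$$

Thus $n_x$ detects an excitation of $\omega$ near $x$. We have $\omega(n_x)=0$ and $1-P_r\le\sum_{x\in\Lambda_r}n_x$. For $X\in\mathcal A_{r/2}$, approximating $\alpha^{-1}(X)$ by an element of $\mathcal A_r$ gives

$$\|XP_r\|\le\|X\Omega\|+Ce^{-cr}\|X\|.\tag{3.2}$$

The next lemma says that once $P_r$ finds the vacuum $\omega$ in one box, $\varphi$ looks like $\omega$ in distant boxes too.

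**Lemma 7.** *Write $P=P_r$.*

1. *If $X$ is $r$-local and supported in $y+\Lambda_{r/4}$ with $|y|\ge2r$, then $\varphi(PX)\approx\omega(X)\varphi(P)$.*
2. *$\varphi(P_{r+1})\ge\varphi(P_r)-Ce^{-cr}$.*
3. *$\tau_xP\sim P$ for $|x|\le Cr$, and $\delta^jP\sim0$ for $j=1,2,3$.*

*Proof.* Let $K=G_0X$. Then $X-K=\delta Y$, where $Y=\int_0^rG_0^s\delta X\,ds$ is localized near $X$. By Lemma 6(2),

$$\varphi(PX)\approx\varphi(PK).\tag{3.3}$$

By Lemma 6(1), $K\sim K'$, where $K'=\tau_{-y}K$. The gap of $\omega$ gives $\|(K'-\omega(X))^\dagger\Omega\|\le e^{-r\Delta^2}\|X\|$. We can truncate $K'$ to $\Lambda_{r/2}$, so (3.2) implies $\|P(K'-\omega(X))\|\approx0$. This proves part 1.

Next let $P'=\tau_yP_{r'}$, with $r'\in\{r,r+1\}$ and $4r\le|y|\le Cr$. Operators localized in disjoint distant boxes commute up to $O(e^{-cr})$. Applying part 1 to each $\tau_yn_x$, we find

$$\|(1-P')P\|_\varphi^2\le\sum_{x\in\Lambda_{r'}}\varphi\big(P\tau_y(n_x)P\big)\approx\sum_{x\in\Lambda_{r'}}\varphi\big(P\tau_y(n_x)\big)\approx0.$$

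Hence $P\sim P'P\sim PP'$. Consequently

$$\varphi(P)\approx\|PP'\|_\varphi^2\le\varphi(P')\approx\varphi(P_{r'}),$$

which proves part 2.

For $r'=r$ we have shown that $P\sim\tau_y(P)P$. Replacing $y$ by $-y$ and translating gives $\tau_yP\sim P\tau_y(P)$. Therefore $P\sim\tau_yP$. For general $x$, compare both $P$ and $\tau_xP$ with a translate far from both. Finally, (I) and Lemma 6(2) give

$$\|\delta^jP\|_\varphi^2\approx\varphi(P\,\delta^{2j}P)\approx\varphi\big(\tau_y(P)\,\delta^{2j}P\big)\approx0.\qquad∎$$

The losses in part 2 are summable over $r$. So it is enough to find the vacuum at one fixed scale, and compactness does this.

**Lemma 8.** *The set $\mathcal V$ is finite. There are $p>0$, $r_0$ and $L_0$ with the following property. For $L\ge L_0$ and every $\varphi$ as above, some $\omega\in\mathcal V$ has projections $P_r^\omega$ satisfying $\varphi(P_r^\omega)\ge p$ for all $r_0\le r\le L/M$.*

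*Proof.* Fix $\omega\in\mathcal V$. Choose $r_0$ so that the losses in Lemma 7(2), summed over $r\ge r_0$, are below $1/4$. Suppose that $\omega'\in\mathcal V$ satisfies $\omega'(P_{r_0}^\omega)>1/2$. Since $\omega'$ obeys (I) and (II) at all levels, $\omega'(P_r^\omega)\ge1/4$ for all $r\ge r_0$.

Fix a local $X$ and take $|y|=2r$. By Lemma 7(1),

$$\omega'(P_r^\omega\,\tau_yX)\approx\omega(X)\,\omega'(P_r^\omega).$$

By (3.3) and the gap of $\omega'$, the same quantity is $\approx\omega'(X)\,\omega'(P_r^\omega)$. Letting $r\to\infty$ gives $\omega'=\omega$. Thus every point of the compact set $\mathcal V$ is isolated, and $\mathcal V$ is finite.

Let $n=|\mathcal V|$. Enlarge $r_0$ so that the total loss is below $1/(4n)$ for every $\omega\in\mathcal V$. By Lemma 5 and the Krein–Milman theorem, $F_\Delta$ is the convex hull of $\mathcal V$. Every state in $F_\Delta$ therefore gives $\sum_\omega P_{r_0}^\omega$ an expectation value of at least $1$.

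Weak-\* limits of level-$L$ solutions, as $L\to\infty$, lie in $F_\Delta$. Hence $\sum_\omega\varphi(P_{r_0}^\omega)\ge1/2$ for all solutions once $L$ is large. One term is at least $1/(2n)$, and Lemma 7(2) gives the claim with $p=1/(4n)$. ∎

### 3.3 Bound on the gap

*Proof of Theorem 2.* Let $L$ be large, and suppose that $\varphi$ satisfies (I)–(III) with some $\gamma\in[\Delta,\Delta+1]$. It then also satisfies (II) with $\gamma=\Delta$. Put $r=\lfloor L/M\rfloor$, take $\omega$ from Lemma 8, and write $P=P_r^\omega$.

Take $A$ and $k$ from property (b) of $\omega$, so that $w=\mu_{A,k}(\{\Delta\})>0$. Let $\widetilde B=G_\Delta\delta A$, and let $B$ be its truncation to $\Lambda_{r/20}$. Our test operator is

$$O=BP,$$

with $P$ truncated so that $O\in\mathcal A_{2r}$.

*Passing from $\varphi$ to $\omega$.* Lemma 6(1) gives $B^\dagger\sim0$, and hence $O^\dagger\sim0$. Only $|x|\le5r$ contributes to $m_j^\varphi(O,k)$. Let $P'=\tau_yP$ with $|y|=10r$. By the Leibniz rule and Lemma 7(3),

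$$O\sim BP',\qquad\tau_x\delta^jO\sim\tau_x(\delta^jB)P'.$$

Therefore

$$\begin{aligned}
\varphi\big([O^\dagger,\tau_x\delta^jO]\big)&\approx\varphi\big(O^\dagger\tau_x\delta^jO\big)\approx\varphi\big(P'B^\dagger\tau_x(\delta^jB)P'\big)\\
&\approx\varphi\big(P'[B^\dagger,\tau_x\delta^jB]\big)\approx\varphi(P)\,\omega\big([B^\dagger,\tau_x\delta^jB]\big).
\end{aligned}$$

The first step uses $O^\dagger\sim0$. The third uses $B^\dagger\sim0$ and the fact that $P'$ is far from both factors. The last step is Lemma 7(1), translated by $y$. It applies because the commutator either vanishes or is supported in $\Lambda_{r/4}$.

Let $k'$ be the grid point nearest to $k$. Summing over $x$, and using $|k-k'|\le2^{-L}\pi$, we obtain

$$m_j^\varphi(O,k')\approx\varphi(P)\,m_j^\omega(B,k).\tag{3.4}$$

*Evaluating the moments in $\omega$.* By (3.1), $m_j^\omega(B,k)\approx m_j^\omega(\widetilde B,k)$. Identity (2.2) also holds for $\widetilde B$, and taking Fejér means in it gives

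$$m_j^\omega(\widetilde B,k)=\int E^{j+2}e^{-2r(E-\Delta)^2}d\mu_{A,k}(E)+\int E^{j+2}e^{-2r(E+\Delta)^2}d\mu_{A^\dagger,-k}(E).$$

Both measures are supported in $[\Delta,\infty)$, and the atom of $\mu_{A,k}$ at $\Delta$ is isolated. Hence

$$m_j^\omega(B,k)\approx w\Delta^{j+2}.\tag{3.5}$$

Inserting (3.4) and (3.5) into (III) gives

$$p\,w\,\Delta^3(\gamma^2-\Delta^2)\le Ce^{-cr}.$$

The constants can be chosen uniformly over the finite set $\mathcal V$. Thus $\gamma-\Delta\le Ce^{-cL}$. In particular $\gamma=\Delta+1$ is infeasible for large $L$, and so is every larger value. ∎

## 4 Example: transverse field Ising model

**Theorem 9.** *For the model (2.1) and large $L$, with constants depending on $h$,*

$$\begin{aligned}
2(h-1)&\le\gamma_L\le2(h-1)+Ce^{-cL}&&(h>1),\\
0&\le\gamma_L\le C/L&&(h=1),\\
4(1-h)&\le\gamma_L\le4(1-h)+C/L^2&&(h<1).
\end{aligned}$$

*Proof.* The lower bounds follow from Theorem 1 and the exact solution. The case $h>1$ is Corollary 3. For $h\le1$ we need only (II). By Cauchy–Schwarz, it implies

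$$(\gamma-E)\|D\|_\varphi\le\|(\delta-E)D\|\qquad\text{for }D\in\mathcal D_L,\ E\in\mathbb R.\tag{4.1}$$

Let $\psi_i=\sigma_i^z\prod_{j<i}(-\sigma_j^x)$ be Jordan–Wigner Majorana operators, with the string ending far outside the window. Products of two of them, or of their derivatives, are local. With $m=2(1-h)$,

$$\delta^2\psi_i=m^2\psi_i-4h(\psi_{i+1}-2\psi_i+\psi_{i-1}).$$

Take three disjoint intervals of length $\ell=\lfloor L/10\rfloor$ in the left half of $\Lambda_L$. On each, form $u_a=\sum_if_a(i)\psi_i$, where $f_a$ samples a smooth real bump and $\sum_if_a(i)^2=1$. The $u_a$ anticommute and square to $1$. The norm of a linear combination of Majorana operators is at most $\sqrt2$ times the $\ell^2$ norm of its coefficients. Hence

$$\|(\delta^2-m^2)u_a\|\le C/\ell^2.$$

The operators $X_1=-iu_2u_3$, $X_2=-iu_3u_1$ and $X_3=-iu_1u_2$ obey the Pauli algebra. Let $X_a'$ be their translates to the right half of $\Lambda_L$, and put $D_a=X_a-X_a'$. Since $\sum_aX_aX_a'$ has eigenvalues $1$ and $-3$,

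$$\sum_aD_a^2=6-2\sum_aX_aX_a'\ge4.$$

So $\|D_a\|_\varphi\ge1$ for some $a$.

For $h=1$, we have $m=0$. As $\delta$ acts on coefficient vectors by a Hermitian matrix, $\|\delta u_a\|\le C/\ell$. Then (4.1) with $E=0$ gives $\gamma\le C/\ell$.

For $h<1$, write $u_a=u_a^++u_a^-$ with $u_a^\pm=\frac12(u_a\pm\delta u_a/m)$. These satisfy $\|(\delta\mp m)u_a^\pm\|\le C/\ell^2$. Then $D_a$ is a sum of four descendants $D$, each with $\|(\delta-E)D\|\le C/\ell^2$ for some $E\in\{0,\pm2m\}$. One of them has $\|D\|_\varphi\ge1/4$, and (4.1) gives $\gamma\le2m+C/\ell^2$. ∎

## 5 Discussion

Adding sum rules to the spectral bootstrap changes the window needed for accuracy $\epsilon$. For the paramagnetic TFIM, the real-space methods need at least $c\,\epsilon^{-1/2}$ sites, while $C\log(1/\epsilon)$ sites now suffice. Imposing the gap inequality only on descendants also makes the problem linear in the state, so that state polynomials are not needed in the translation-invariant setting.

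Corollary 3 does not use integrability. It applies, for example, to the AKLT chain [16]. Its hypotheses for the spin-1 Heisenberg chain are the subject of the recent preprints [21, 22], which we have not used. In higher dimensions the natural examples for Theorem 2 are weakly coupled spins, where an exponentially local dressing [18] and an isolated particle band [17] have been constructed.

The results have three limitations.

- The level $L_0$ in Lemma 8 comes from compactness, so we do not compute when the exponential regime begins. Every $\gamma_L$ is a certified upper bound, but Theorem 2 does not supply a certified lower bound. This is consistent with the undecidability theorem of [5].
- We do not prove an exponential rate when the gap is the edge of a continuum, as in the ordered TFIM. It would be interesting to have sum rules for kinks.
- The bounds concern translation-invariant vacua. Vacua with a longer period require a larger unit cell.

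We have not tested the method numerically.

## Appendix A: Details of the particle hypothesis for chains

This appendix supplies an auxiliary input to Corollary 3, for which we make no claim of priority. The idea of locating particles with local detectors goes back to algebraic quantum field theory [20].

**Proposition 10.** *If a vacuum $\omega$ of a chain is its only translation-invariant ground state, then $\omega$ satisfies (b).*

*Proof.* Write $\Delta=\Delta(\omega)$. We work with the dressed spins, whose algebra on an interval $J$ is $\mathcal B_J=\alpha(\mathcal A_J)$. In these variables $\Omega=|0\rangle$. Put

$$N_J=\sum_{y\in J}n_y,\qquad Q_J=1-\prod_{y\in J}(1-n_y)\le N_J.$$

**Step 1: a normal form for $H$.** By (a), $\delta=\sum_J[\Phi_J,\cdot\,]$ with self-adjoint $\Phi_J\in\mathcal B_J$ and $\|\Phi_J\|\le Ce^{-c|J|}$.

For an interval $K\subset J$, let $v_{J,K}$ be the component of $\Phi_J|0\rangle$ whose first and last excited sites are the endpoints of $K$. We regard it as a vector on $K$. The identities $\omega(\delta(|0\rangle\langle v|_K))=0$ give $\sum_{J\supset K}v_{J,K}=0$. So the operators

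$$\Psi_J=\Phi_J-\omega(\Phi_J)-\sum_{K\subset J}\big(|v_{J,K}\rangle\langle0|_K+\text{h.c.}\big)$$

generate the same $\delta$. They decay exponentially and annihilate $|0\rangle$, so $\Psi_J=Q_J\Psi_JQ_J$.

**Step 2: energy controls the number of excitations.** Let $H_I\in\mathcal B_I$ represent the compression of $H_\omega$ to $\mathcal B_I\Omega$. We claim that for every $\kappa>0$ there is an $R$ such that

$$H_I\ge(\kappa/R)N_I\qquad\text{whenever }|I|=R.\tag{A.1}$$

Suppose not. Both sides annihilate $\Omega$, so for every $R$ there are an interval $I$ and a unit vector $\xi\in\mathcal B_I\Omega$, orthogonal to $\Omega$, with

$$\Delta\le\langle\xi,H_\omega\xi\rangle<\frac\kappa R\langle\xi,N_I\xi\rangle\le\kappa.$$

Consider the states $\nu_R=R^{-1}\sum_{x\in I}\langle\xi,\tau_x(\cdot)\xi\rangle$. We have

$$\langle\xi,H_\omega\xi\rangle=\sum_{x\in\mathbb Z}\big(\langle\xi,\tau_x(\Phi)\xi\rangle-\omega(\Phi)\big),$$

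and the terms with $x\notin I$ contribute $O(1)$. Any limit point of $\nu_R$ is therefore translation invariant and has the same energy density as $\omega$. Such a state is a ground state [13, Theorem 6.2.58]. By uniqueness, $\nu_R\to\omega$.

The positive operators $\tau_{-x}n_x$ have zero expectation in $\omega$. They form a norm-precompact family, because their tails are uniform. Choose a finite $\epsilon$-net $\{Y_i\}$ in this family. Then

$$\langle\xi,N_I\xi\rangle/R\le\epsilon+\sum_i\nu_R(Y_i)\to\epsilon.$$

For $\epsilon<\Delta/\kappa$ this is a contradiction.

**Step 3: removing the excitations in an interval.** Let $V_s=|0\rangle\langle s|_I$, where $s$ runs over an orthonormal basis of the complement of $|0\rangle_I$. Then $\sum_sV_s^\dagger V_s=Q_I$ and

$$\sum_s\operatorname{Re}V_s^\dagger[\Psi_J,V_s]=\sum_sV_s^\dagger\Psi_JV_s-\tfrac12\{Q_I,\Psi_J\}.$$

This vanishes if $J$ is disjoint from $I$, and equals $-\Psi_J$ if $J\subset I$. In the remaining case we say that $J$ *crosses* $I$, and the expression is at most $2\|\Psi_J\|N_J$. The contribution of a crossing $J$ to $H_I$ is $\langle0|\Psi_J|0\rangle_{J\setminus I}\le\|\Psi_J\|N_J$. With (A.1), we obtain

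$$\frac\kappa RN_I\le3\sum_{J\text{ crosses }I}\|\Psi_J\|N_J-\sum_s\operatorname{Re}V_s^\dagger\delta V_s.\tag{A.2}$$

Let $\mathcal E_\eta$ be the spectral subspace of $H_\omega$ for $[\Delta,\Delta+\eta]$, and let $\psi\in\mathcal E_\eta$ be a unit vector. Let $\Pi_I$ project onto $\mathcal B_I\Omega\ominus\mathbb C\Omega$. Since $H_\omega-\Delta\ge-\Delta|\Omega\rangle\langle\Omega|$,

$$-\sum_s\operatorname{Re}\langle\psi,V_s^\dagger\delta(V_s)\psi\rangle\le\Delta\|\Pi_I\psi\|^2+\operatorname{Re}\langle\psi,Q_I(H_\omega-\Delta)\psi\rangle.\tag{A.3}$$

**Step 4: low-energy states are detected locally.** Put $\kappa_0=6\sup_y\sum_{J\ni y}|J|\|\Psi_J\|$. Take $\kappa=\kappa_0+3$ and the corresponding $R$. Define $N^\theta=\sum_ye^{-\theta|y|}n_y$, and let $b_\theta<\infty$ be its largest expectation value over unit vectors of $\mathcal E_\eta$.

Sum (A.2) over the intervals $I_x=x+[1,R]$ with weights $e^{-\theta|x|}$.

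- The left side is at least $\kappa e^{-\theta R}N^\theta$.
- Each $J$ crosses at most $2|J|$ of the intervals. So the crossing terms are at most $(\kappa_0+o(1))N^\theta$ as $\theta\to0$.
- The last terms of (A.3) sum to at most $Re^{\theta R}\eta b_\theta$, by Cauchy–Schwarz and $Q_I\le N_I$.

For small $\theta$ it follows that

$$2\langle\psi,N^\theta\psi\rangle\le\Delta\sum_x\|\Pi_{I_x}\psi\|^2+2R\eta\,b_\theta.\tag{A.4}$$

Projections $\Pi_I$ for disjoint intervals are orthogonal, so the sum on the right is at most $R$. If $2R\eta\le1$, taking the supremum over $\psi$ gives $b_\theta\le\Delta R$.

Now let $\theta\to0$ in (A.4). Since $\psi\perp\Omega$, we have $\sum_y\langle\psi,n_y\psi\rangle\ge1$. If also $2R^2\Delta\eta\le1$, we conclude that

$$\sum_x\|\Pi_{I_x}\psi\|^2\ge1/\Delta.$$

Here $\|\Pi_{I_x}\psi\|^2=\sum_s|\langle V_{x,s}^\dagger\Omega,\psi\rangle|^2$, where $V_{x,s}$ are the operators of Step 3 for $I_x$. We replace them by strictly local operators.

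Suppose that each $Z_x$ is supported in $x+\Lambda_u$ and has norm at most $1$. Exponential clustering and Schur's test give $\sum_x|\langle Z_x\Omega,\psi\rangle|^2\le Cu^2$. By telescoping, truncating every $V_{x,s}^\dagger$ to $x+\Lambda_\ell$ changes the square root of the total sum by $O(\ell e^{-c\ell})$. Fix a large $\ell$ and expand in a basis $A_1,\dots,A_n$ of $\mathcal A_\ell$. This gives a constant $c_0>0$ with

$$\sum_{j=1}^n\sum_x|\langle U_xA_j\Omega,\psi\rangle|^2\ge c_0\|\psi\|^2\qquad(\psi\in\mathcal E_\eta).\tag{A.5}$$

**Step 5: the isolated peak.** Decompose $\Omega^\perp$ as a direct integral over momentum. Let $a_j(k)$ be the fibres of $(A_j-\omega(A_j))\Omega$. By (1.3), the energy distribution of $a_j(k)$ is $\mu_{A_j,k}$ for almost every $k$. By Parseval's identity, (A.5) implies that for almost every $k$,

$$\sum_{j=1}^n|\langle a_j(k),\chi\rangle|^2\ge c_0\|\chi\|^2\qquad\text{for all }\chi\text{ in the fibre of }\mathcal E_\eta.$$

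These fibres have dimension at most $n$. Hence $\mu_{A_j,k}$ has at most $n$ points of support below $\Delta+\eta$, for almost every $k$. By weak continuity, the same holds for every $k$.

For every $0<\epsilon<\eta$ the space $\mathcal E_\epsilon$ is nonzero, so the last inequality gives a momentum $k_\epsilon$ with $\sum_j\mu_{A_j,k_\epsilon}([\Delta,\Delta+\epsilon])\ge c_0$. Let $k$ be a limit point of $k_\epsilon$ as $\epsilon\to0$. Weak continuity gives $\sum_j\mu_{A_j,k}(\{\Delta\})\ge c_0$. For some $j$, the energy $\Delta$ is therefore an isolated point of the support of $\mu_{A_j,k}$. ∎
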